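\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bn}{\overline\nabla}
\newcommand{\bD}{\overline\Delta}

\begin{document}
\title[Weinstock type inequalities for convex domains]{The Weinstock inequality in high-dimensional spheres and a conjecture of Freitas and Laugesen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply an inequality involving a boundary momentum, a weighted volume and the area to two open eigenvalue problems for convex domains. First, we prove that geodesic balls uniquely maximize the first nonzero Steklov eigenvalue among all convex domains of given boundary area in $\mathbb S^{n+1}$, $n\ge140$. This answers the spherical case of a question of Colbois, Girouard, Gordon and Sher in all but finitely many dimensions. In the remaining dimensions we obtain the same result for an explicit range of areas. Second, we prove in every dimension the conjecture of Freitas and Laugesen on the second Robin eigenvalue with perimeter-scaled parameter.
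\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main subject of this paper is the inequality
\begin{equation}\label{weinstock}
\sigma_1(\Omega)\le\sigma_1(B_R),\qquad\text{where } |\partial B_R|=|\partial\Omega|.
\end{equation}
Here $\Omega$ is a convex domain in the unit sphere $\mathbb S^{n+1}$, $B_R$ is a geodesic ball of radius $R\le\pi/2$, and
\begin{equation}\label{rayleigh}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\bn u|^2dv}{\int_{\partial\Omega}u^2d\mu}:\ u\in H^1(\Omega)\setminus H^1_0(\Omega),\ \int_{\partial\Omega}u\,d\mu=0\right\}
\end{equation}
is the first nonzero Steklov eigenvalue.

We begin with some history. Weinstock \cite{Wk} proved \eqref{weinstock} for simply connected plane domains, and his conformal argument also covers $\mathbb S^2$. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved it for convex domains in $\mathbb R^{n+1}$. Kwong and Wei \cite{KW} then observed that the Euclidean result follows from the case $k=1$ of the three-term inequality
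\begin{equation}\label{kw}
\int_\Sigma r^kd\mu\ge\frac{n}{n+k}\,\omega_n^{-\frac kn}|\Sigma|^{\frac{n+k}n}+k\int_\Omega r^{k-1}dv,\qquad \Sigma=\partial\Omega,\quad\omega_n=|\mathbb S^n|.
\end{equation}
That case is due to Gir\~ao and Rodrigues. In \cite{KW} the inequality is established for all $k\ge1$, and in a class of warped products, by the inverse mean curvature flow.

Colbois, Girouard, Gordon and Sher \cite[Open Question 4.27]{CGGS} asked whether \eqref{weinstock} holds for convex domains in the hyperbolic space and in the sphere. The hyperbolic case has been settled by Gu, Li and Wan \cite{GLW,GLW2} and by Sun, Wang and Wang \cite{SWW}. Gao, Wei and Zhou \cite{GWZ} treated outward-minimizing domains in the Euclidean and hyperbolic spaces. As far as we know, the spherical case has been open in every dimension above two. We prove that \eqref{weinstock} holds, with equality only for balls, whenever
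\begin{equation}\label{range}
n\ge140\qquad\text{or}\qquad n\cos^4R>1.
\end{equation}
In the first case there is no restriction on the size or the regularity of the convex domain. The second case includes $R\le\pi/6$ for every $n\ge2$. We do not settle the range $2\le n\le139$, $n\cos^4R\le1$.

The difficulty in the sphere is that the energy density of the usual radial test functions increases with the radius, so that mass transplantation goes in the wrong direction. We use instead the components of an $\mathbb R^{n+2}$-valued map $ax+\bn f$, where $a$ depends on the distance to $\Sigma$ and $f$ solves a Neumann problem. Combining a Neumann problem with Reilly's formula is a classical device \cite{Re}. The point here is to choose the Neumann data so that the tangential gradient of $f$ cancels between Reilly's formula and the boundary variance. A version of \eqref{kw} controls the boundary terms which remain. The interior terms are estimated by parallel coordinates, which go back to Payne and Weinberger \cite{PW} and were used in the sphere for the first Robin eigenvalue in \cite{ACC}. This step uses a monotone quantity, which we derive from an Alexandrov--Fenchel inequality in the recent preprint of Luo, Wei and Zhou \cite{LWZ}.

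Our second application concerns the Robin eigenvalues $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$ of a domain $\Omega\subset\mathbb R^{n+1}$, defined by
$$-\bD u=\lambda u\ \text{ in }\Omega,\qquad\partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega.$$
Let $\mathbb B$ be the unit ball. Freitas and Laugesen \cite[Conjecture 2]{FL1} made a scale-invariant conjecture which, for convex $\Omega$ normalized by $|\Omega|=|\mathbb B|$, reads
\begin{equation}\label{fl}
\lambda_2\left(\Omega;\alpha\frac{|\partial\mathbb B|}{|\partial\Omega|}\right)\le\lambda_2(\mathbb B;\alpha),\qquad-1\le\alpha\le0.
\end{equation}
The endpoint $\alpha=0$ is the Szeg\H o--Weinberger inequality \cite{Wb}, and the endpoint $\alpha=-1$ is the theorem of \cite{BFNT}. Freitas and Laugesen proved \eqref{fl} in the plane \cite{FL1}, and the weaker inequality without the perimeter factor in all dimensions \cite{FL2}. We prove the full conjecture, for the larger class of outward-minimizing domains.

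Section \ref{sec three} proves the three-term inequality for arbitrary increasing weights, and Section \ref{sec robin} deduces \eqref{fl}. In Section \ref{sec monotone} we find the monotone quantity along the inner parallel sets of a spherical convex domain. Section \ref{sec sphere} contains the proof of \eqref{weinstock} under \eqref{range}.

\section{An inequality involving three quantities}\label{sec three}

A convex domain in $\mathbb S^{n+1}$ is the intersection of the sphere with a nonempty open convex cone other than $\mathbb R^{n+2}$. By Crofton's formula, the boundary area of convex domains is monotone under inclusion. A bounded Lipschitz domain in $\mathbb R^{n+1}$ is outward-minimizing if no bounded set containing it has smaller perimeter. Convex domains have this property.

In either space, let $r$ be the distance to a point $p$, and put $B_t=\{r<t\}$, $S(t)=|\partial B_t|$ and $V(t)=|B_t|$.

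\begin{lemma}\label{lem three}
Let $\Omega$ be an outward-minimizing domain in $\mathbb R^{n+1}$, or a convex domain contained in $B_{\pi/2}\subset\mathbb S^{n+1}$. Let $\Sigma=\partial\Omega$ and $|\Sigma|=S(R)$. Then for every nondecreasing $C^1$ function $F$ and every $R_0\in(0,R]$,
\begin{equation}\label{three}
\int_\Sigma F(r)\,d\mu\ge F(R_0)|\Sigma|+\int_\Omega F'(r)\,dv-\int_{B_{R_0}}F'(r)\,dv.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $t$ (with $t<\pi/2$ in the sphere),
$$|\Sigma\cap B_t|+|\Omega\cap\partial B_t|=\operatorname{Per}(\Omega\cap B_t)\le\min\{|\Sigma|,S(t)\}.$$
In the sphere this holds because $\Omega\cap B_t$ is convex. In the Euclidean case, intersecting with a ball does not increase the perimeter, and
$$\operatorname{Per}(\Omega\cap B_t)\le S(t)+|\Sigma|-\operatorname{Per}(\Omega\cup B_t)\le S(t).$$
We use the bound $S(t)$ for $t<R_0$ and the bound $|\Sigma|$ for $t>R_0$. This gives
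\begin{align*}
\int_\Sigma F\,d\mu&=F(0)|\Sigma|+\int F'(t)\big(|\Sigma|-|\Sigma\cap B_t|\big)dt\\
&\ge F(0)|\Sigma|+\int F'(t)|\Omega\cap\partial B_t|\,dt+\int_0^{R_0}F'(t)\big(|\Sigma|-S(t)\big)dt,
\end{align*}
which is \eqref{three} by the co-area formula.
\end{proof}

For $F=r^k$ and $R_0=R$ in $\mathbb R^{n+1}$, this is \eqref{kw}. We shall combine it with Weinberger's mass transplantation \cite{Wb}: if $|\Omega|=V(R_0)$, $J\ge J(R_0)$ on $B_{R_0}$ and $J\le J(R_0)$ on $\Omega\setminus B_{R_0}$, then $\int_\Omega J(r)dv\le\int_{B_{R_0}}J(r)dv$. When $J$ is strictly decreasing, equality forces $\Omega=B_{R_0}$.

\section{Second Robin eigenvalue of convex domains}\label{sec robin}

\begin{theorem}\label{thm robin}
Let $n\ge1$, and let $\Omega\subset\mathbb R^{n+1}$ be a bounded convex domain, or more generally an outward-minimizing domain, with $|\Omega|=|\mathbb B|$. Then \eqref{fl} holds for every $\alpha\in[-1,0]$. Equality holds if and only if $\Omega$ is a ball.
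\end{theorem}

\begin{proof}
Put $b=-\alpha\in[0,1]$, $\Lambda=\lambda_2(\mathbb B;\alpha)$ and $\vartheta=|\partial\mathbb B|/|\Sigma|\in(0,1]$. By \cite[Section 5]{FL2}, $\Lambda\ge0$, and the eigenfunctions for $\Lambda$ are $G(r)x_i/r$ with $G(0)=0$ and $G'>0$ on $[0,1)$. We normalize $G(1)=1$, so that
$$G''+\frac nrG'-\frac n{r^2}G+\Lambda G=0,\qquad G'(1)=b.$$
The function $\zeta=rG'/G\ge0$ has $\zeta(0)=1$. The function $Z=r\zeta'=n-(n-1)\zeta-\zeta^2-\Lambda r^2$ satisfies
$$rZ'=-(n-1+2\zeta)Z-2\Lambda r^2,\qquad Z(0)=0.$$
Hence $Z\le0$, so $b\le\zeta\le1$. In particular
\begin{equation}\label{Gbounds}
bG\le G'\le G/r\qquad\text{on }(0,1].
\end{equation}
We extend $G$ by $G(r)=1+b(r-1)$ for $r>1$.

Let $u_1>0$ be the first Robin eigenfunction of $\Omega$ with parameter $\alpha\vartheta$. Place the origin at a minimum point of the coercive function $p\mapsto\int_\Omega u_1(x)\int_0^{|x-p|}G(t)\,dt\,dv$. Then the functions $G(r)x_i/r$ are orthogonal to $u_1$. Summing their Rayleigh inequalities gives
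$$\lambda_2(\Omega;\alpha\vartheta)\int_\Omega G^2dv\le\int_\Omega\Big(G'^2+\frac{nG^2}{r^2}\Big)dv-b\vartheta\int_\Sigma G^2d\mu.$$
We apply Lemma \ref{lem three} with $F=G^2$ and $R_0=1$, which is allowed by the isoperimetric inequality. Since $\int_{\mathbb B}(G'^2+nG^2/r^2-\Lambda G^2)dv=b|\partial\mathbb B|=b\vartheta|\Sigma|$, we obtain
\begin{equation}\label{robin main}
\big(\lambda_2(\Omega;\alpha\vartheta)-\Lambda\big)\int_\Omega G^2dv\le\int_\Omega J\,dv-\int_{\mathbb B}J\,dv,
\end{equation}
where $J=G'^2+nG^2/r^2-\Lambda G^2-2b\vartheta GG'$.

The function $J$ is continuous. On $(0,1)$, the equation for $G$ and \eqref{Gbounds} give
\begin{align*}
J'&=-\frac{2n}r\Big(G'-\frac Gr\Big)^2-4\Lambda GG'-2b\vartheta\Big(G'^2+\frac{nG}r\Big(\frac Gr-G'\Big)-\Lambda G^2\Big)\\
&\le-2\Lambda GG'-2b\vartheta G'^2<0,
\end{align*}
where we used that $\Lambda>0$ if $b=0$. On $(1,\infty)$,
$$J'=-2n(1-b)Gr^{-3}-2\Lambda bG-2\vartheta b^3<0.$$
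By mass transplantation, the right hand side of \eqref{robin main} is nonpositive, and it vanishes only if $\Omega=\mathbb B$. Balls clearly give equality in \eqref{fl}.
\end{proof}

\section{A monotone quantity along inner parallel sets in the sphere}\label{sec monotone}

From now on the ambient space is $\mathbb S^{n+1}$, with $n\ge2$.

\subsection{Geodesic balls}
For $r\in[0,\pi/2]$ write $s=\sin r$ and $c=\cos r$, so that $S=\omega_ns^n$. Define
$$g=\frac VS,\qquad y=\frac{sg'}g,\qquad A=\frac sg,\qquad w=ngs+c.$$
A subscript $R$ means evaluation at $r=R$. We have $g'=1-ng\cot r$, and hence $g''+n\cot r\,g'=ng/s^2$. Thus $g(r)$ times a first spherical harmonic is a harmonic function, and separation of variables gives the well-known formula
$$\sigma_1(B_R)=g'(R)/g(R)=y_R/s_R.$$
The two equations for $g$ also give
\begin{equation}\label{identities}
A=y+nc,\quad g'=\frac yA,\quad w=\frac{n+cy}A,\quad w'=(n-1)sg',\quad(Ssg')'=Sw.
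\end{equation}
The last identity shows that $g'>0$ and $y>0$.

\begin{lemma}\label{lem ball}
The function $y$ is nondecreasing with $y(0)=1$, and $A$ is decreasing with $A(0)=n+1$. Moreover,
\begin{gather}
cy\le1,\qquad y^2\le n,\qquad yA\le n+1,\qquad A\ge(n+1)c,\label{ball1}\\
y^2\le\frac{2(n+1)}\pi,\qquad A^2\ge\frac{2n}\pi,\qquad y^2A\le\Big(\frac{2n}3+\frac32\Big)^{3/2},\label{ball2}\\
-\frac{A'}A\le\frac1{\cot r+g}.\label{ball3}
\end{gather}
\end{lemma}

\begin{proof}
The equation for $g$ gives $Z:=sy'=n-y^2-(n-1)cy$. Therefore
$$sZ'=-(2y+(n-1)c)Z+(n-1)s^2y,\qquad Z(0)=0,$$
and $Z\ge0$. It follows that $y\ge1\ge c$ and $A'/A=-(y-c)/s<0$ for $r>0$. The inequalities \eqref{ball1} follow from $Z\ge0$ and $y\ge c$. Since $(y-c)A=ns^2-Z$, we have $(y-c)/s\le ng$, and so
$$\frac{y-c}s\,(\cot r+g)=1-\cot r\Big((n+1)g-\frac{y-c}s\Big)\le1.$$
This is \eqref{ball3}.

At $r=\pi/2$, both $y$ and $A$ equal $(\int_0^{\pi/2}s^ndr)^{-1}$. By Wallis' inequalities the square of this number lies between $2n/\pi$ and $2(n+1)/\pi$, which gives the first two bounds in \eqref{ball2}. For the third, let
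$$\Psi=2Z-y(y-c)=2n-3y^2-(2n-3)cy.$$
Then $\Psi(0)=0$ and
$$s\Psi'=-\big(2y+(n-\tfrac32)c\big)\Psi+y\big((n+\tfrac32)cy-(n-\tfrac32)c^2-3\big).$$
The right hand side is positive wherever $\Psi<-3/2$, so $\Psi\ge-3/2$. Together with $cy\le1$, this gives $y^2A\le y(n+\frac94-\frac12y^2)$. Maximizing over $y>0$ completes the proof.
\end{proof}

\subsection{Inner parallel sets}
Let $K\subset\mathbb S^{n+1}$ be a smooth strictly convex domain with $|\partial K|=S(\rho)$, $\rho<\pi/2$. Let $H$ be the sum of the principal curvatures of $\partial K$. The Alexandrov--Fenchel inequality between the quermassintegrals $W_2$ and $W_1$, due to Luo, Wei and Zhou \cite{LWZ}, states that
\begin{equation}\label{AF}
\int_{\partial K}H\,d\mu+n|K|\ge S'(\rho)+nV(\rho).
\end{equation}

For a convex domain $\Omega$ with boundary $\Sigma$, define $R,R_0\in(0,\pi/2]$, $\delta$ and $d$ by
$$|\Sigma|=S(R),\qquad|\Omega|=V(R_0),\qquad\delta=V(R)-|\Omega|,\qquad d=\operatorname{dist}(\cdot,\Sigma).$$
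By the isoperimetric inequality, $R_0\le R$ and $\delta\ge0$, with equality only for balls. Note that $d\le R_0$ in $\Omega$. For a continuous function $F$ on $[0,R]$ we put
$$\widehat F(u)=\frac1{S(u)}\int_0^uFS'\,dr.$$

\begin{proposition}\label{prop parallel}
Let $\Omega$ be smooth and strictly convex. There is a nondecreasing Lipschitz function $e$ on $[0,R]$, with $e(0)=0$ and $e(R)=\delta$, such that $eA$ is nondecreasing and
\begin{equation}\label{parallel}
\int_\Omega F(R-d)\,dv\le\int_{B_R}F(r)\,dv-\int_0^R\widehat F\,e'\,du
\end{equation}
for every continuous nondecreasing $F$. Furthermore, if $F$ is continuous and nonincreasing with $\int_{B_R}F\,dv=0$, then $\int_\Omega F(R-d)\,dv\le0$.
\end{proposition}

\begin{proof}
For $t<t_*=\max_\Omega d$, the set $\Omega_t=\{x\in\Omega:d(x)>t\}$ is convex. Its boundary area $P(t)=S(\rho(t))$ is continuous and nonincreasing on $[0,t_*)$, and $|\Omega_t|=\int_t^{t_*}P$.

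Let $0<h<t$, and let $K\subset\Omega_t$ be smooth and strictly convex. The $h$-neighbourhood of $K$ lies in $\Omega_{t-h}$, so Steiner's formula gives
$$|\Omega_{t-h}|\ge|K|+|\partial K|\int_0^hc^n\,dr+\Big(\int_{\partial K}H\,d\mu\Big)\int_0^hc^{n-1}s\,dr.$$
We apply \eqref{AF}, let $K$ exhaust $\Omega_t$, and compare the terms of order $h^2$. At every point where $P$ is differentiable we obtain $-P'\ge S'(\rho)+n(V(\rho)-|\Omega_t|)$, that is,
\begin{equation}\label{speed}
-\rho'(t)\ge1+\frac{V(\rho)-|\Omega_t|}{S(\rho)\cot\rho}\ge1.
\end{equation}
As $\rho$ is monotone, it follows that $\rho(t)+t$ is nonincreasing.

Let $T:[0,R]\to[0,t_*]$ be the inverse of $\rho$, extended by $T(u)=t_*$ for $u\le\inf\rho$. Then $T$ is nonincreasing and $1$-Lipschitz, and $T(R)=0$. Define
$$e(u)=V(u)-|\Omega_{T(u)}|.$$
We have $e(0)=0$, $e(R)=\delta$, $e\le V$, and $e'=S(1+T')\ge0$ almost everywhere. Wherever $T'$ exists and is nonzero, $\rho$ is differentiable at $T(u)$ with derivative $1/T'(u)$. So \eqref{speed} gives, almost everywhere,
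$$e'\ge\frac e{\cot u+e/S}\ge\frac e{\cot u+g}.$$
By \eqref{ball3}, $eA$ is nondecreasing.

The co-area formula and Fubini's theorem give
$$\int_\Omega F(R-d)\,dv=\int_0^RS'(u)\int_0^{T(u)}F(R-t)\,dt\,du.$$
The same formula holds for $B_R$, with $R-u$ in place of $T(u)$. If $F$ is nondecreasing, then
$$\int_{B_R}F\,dv-\int_\Omega F(R-d)\,dv\ge\int_0^RS'(u)F(u)\big(R-u-T(u)\big)du.$$
Since $R-u-T(u)=\int_u^Re'/S$, this is \eqref{parallel}.

Finally, extend $P$ by zero for $t\ge t_*$. Since $\rho(t)+t$ is nonincreasing and $S$ is increasing and log-concave, $k(t)=P(t)/S(R-t)$ is nonincreasing on $[0,R)$. Let $F$ be nonincreasing with $\int_{B_R}F\,dv=0$, and choose $t_0\in(0,R)$ with $F(R-t_0)=0$. Then
\[\int_\Omega F(R-d)\,dv=\int_0^RF(R-t)\big(k(t)-k(t_0)\big)S(R-t)\,dt\le0.\qedhere\]
\end{proof}

\section{Weinstock inequality for convex domains in the sphere}\label{sec sphere}

\begin{theorem}\label{thm sphere}
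Let $\Omega$ be a convex domain in $\mathbb S^{n+1}$, $n\ge2$, and let $R\in(0,\pi/2]$ satisfy $|\partial B_R|=|\partial\Omega|$. Suppose that either
\begin{enumerate}
\item $n\ge140$; or
\item $n\cos^4R>1$.
\end{enumerate}
Then $\sigma_1(\Omega)\le\sigma_1(B_R)$. Equality holds if and only if $\Omega$ is a geodesic ball.
\end{theorem}

Until the last subsection, $\Omega$ is smooth and strictly convex. We write $s_0,c_0,S_0$ for the values of $s,c,S$ at the volume radius $R_0$, and we set
$$\sigma=\min\{\sigma_1(\Omega),\sigma_1(B_R)\}.$$
The symbols $\nabla$ and $\Delta$ refer to $\Sigma$, and $\nu$ is the outward unit normal.

\subsection{The barycenter of the boundary}
Write $\int_\Sigma x\,d\mu=\tau|\Sigma|\,p$, where $x\in\mathbb R^{n+2}$ is the position vector, $\tau>0$ and $|p|=1$. We measure $r$ from $p$, and put $\xi=\langle x,p\rangle=\cos r$ and $\xi_\nu=\langle\nu,p\rangle$. Thus $\tau$ is the mean value of $\xi$ on $\Sigma$.

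\begin{lemma}\label{lem center}
We have $\tau\le c_0$, and
$$N:=-\int_\Sigma\xi_\nu\,d\mu\le s_0S_0,\qquad C:=\int_\Sigma(\xi-\tau)\xi_\nu\,d\mu\ge-(c_0-\tau)s_0S_0.$$
\end{lemma}

\begin{proof}
Since $\Delta x=-nx-H\nu$, we have $n\tau|\Sigma|\,p=-\int_\Sigma H\nu\,d\mu$. By convexity $\langle\nu,x'\rangle\le0$ for all $x'\in\Omega$, so $\Omega\subset B_{\pi/2}$. Lemma \ref{lem three} with $F=-\cos r$, followed by mass transplantation, gives
$$(c_0-\tau)|\Sigma|\ge\int_\Omega\sin r\,dv-\int_{B_{R_0}}\sin r\,dv\ge0.$$
As $\bD\xi=-(n+1)\xi$, we also have $N=(n+1)\int_\Omega\xi\,dv\le(n+1)\int_{B_{R_0}}\xi\,dv=s_0S_0$.

Similarly, $C=\int_\Omega Q(\xi)\,dv$ with $Q(\xi)=1-\xi^2-(n+1)\xi(\xi-\tau)$. The function $Q$ is concave and $Q(c_0)\le1=Q(0)$. Hence $Q\ge Q(c_0)$ on $[0,c_0]$ and $Q\le Q(c_0)$ on $[c_0,1]$. Mass transplantation gives $C\ge\int_{B_{R_0}}Q(\xi)\,dv=-(c_0-\tau)s_0S_0$.
\end{proof}

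We use the components of $x-\tau p$ in \eqref{rayleigh}. Since $\int_\Sigma|x-\tau p|^2d\mu=|\Sigma|(1-\tau^2)$ and $|\bn x|^2=n+1$, we obtain a first estimate,
\begin{equation}\label{crude}
\sigma|\Sigma|s_0^2\le(n+1)|\Omega|.
\end{equation}
It is not sharp for balls, but it will be needed at the end of the proof.

We also record a bound for the number $\Theta=\sigma_1(B_R)c_0s_0S_0/|\Sigma|=y_Rc_0s_0^{n+1}/s_R^{n+1}$. Let $c_*=(n+2)^{-1/2}$. We claim that
\begin{equation}\label{theta}
\Theta\le\min\{1,\ y_Rc_R+\theta\},\qquad\text{where }\ 
\theta=\begin{cases}0,&c_R\ge c_*,\\[2pt] \frac23\sqrt{\frac{2(n+2)}{\pi(n+1)}},&c_R<c_*.\end{cases}
\end{equation}
Indeed, $\frac d{dc}(cs^{n+1})=s^{n-1}(1-c^2/c_*^2)$ and $c_0\ge c_R$. If $c_R\ge c_*$, this gives $\Theta\le y_Rc_R\le1$. If $c_R<c_*$, it gives $\Theta\le y_Rc_*\le1$ and
$$\Theta-y_Rc_R\le\frac{y_R}{s_R^2}\int_0^{c_*}\Big(1-\frac{c^2}{c_*^2}\Big)dc=\frac{2y_Rc_*}{3s_R^2}\le\theta,$$
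by \eqref{ball2} and $s_R^2\ge\frac{n+1}{n+2}$.

\subsection{Test functions from a Neumann problem}
On $[0,R]$ define
$$a=\frac{A_Rw-y_Rc}n,\qquad\psi=y_R(c_R-c),\qquad\varphi=\frac{(n+1)y_Rc-A_Rw}n.$$
By \eqref{identities}, $a(R)=1$, $\psi(R)=0$ and $a+\psi+\varphi=y_Rc_R$. We set
\begin{align}
L&=a'^2+\frac{(\psi'-a')^2}{n-1}+(n+1)a^2-\varphi^2\notag\\
&=\frac{y_R^2}n\big(s^2-(n+1)c^2\big)+\frac{A_R^2}n\big(w^2+(n-1)s^2g'^2\big).\label{L}
\end{align}
Since $w$ and $g'=y/A$ are increasing, $L$ is increasing and $\varphi$ is decreasing. Moreover, \eqref{identities} gives
$$nS\varphi=\big(y_RSs-A_RSsg'\big)',\qquad nSL=\big(A_R^2Ssg'w-y_R^2Ssc\big)'.$$
It follows that
\begin{equation}\label{ballvalues}
\int_{B_R}\varphi\,dv=0,\qquad\int_{B_R}L\,dv=\sigma_1(B_R)|\Sigma|s_R^2.
\end{equation}

\begin{proposition}\label{prop reilly}
With $\theta$ as in \eqref{theta},
\begin{equation}\label{key}
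\sigma|\Sigma|s_0^2\le\int_\Omega(L-2\theta\varphi)(R-d)\,dv.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $a,\psi,\varphi,L$ are evaluated at $R-d$, so they are Lipschitz functions on $\Omega$. Put $I=\int_\Omega\varphi\,dv$. By \eqref{ballvalues} and Proposition \ref{prop parallel}, $I\le0$. Let $f\in C^2(\overline\Omega)$ solve
$$\bD f=\varphi\ \text{ in }\Omega,\qquad\partial_\nu f=z:=\frac I{|\Sigma|}-\sigma\tau(\xi-\tau)\ \text{ on }\Sigma.$$
The data are compatible because $\xi-\tau$ has mean zero on $\Sigma$. Consider the Lipschitz map
$$h=ax+\bn f:\ \Omega\to\mathbb R^{n+2}.$$
Splitting its derivative into the part along $x$ and the part tangent to $\mathbb S^{n+1}$, we find
$$|\bn h|^2=|\bn a-\bn f|^2+|\bn^2f|^2+2a\varphi+(n+1)a^2.$$
Reilly's formula \cite{Re}, which extends to $f$ by approximation, states that
$$\int_\Omega\big(\varphi^2-|\bn^2f|^2-n|\bn f|^2\big)dv=\int_\Sigma\big(Hz^2-2\langle\nabla z,\nabla f\rangle+\mathrm{II}(\nabla f,\nabla f)\big)d\mu.$$
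The terms containing $H$ and the second fundamental form $\mathrm{II}$ are nonnegative by convexity. Completing the square in $\bn f$ gives
$$|\bn a-\bn f|^2-n|\bn f|^2\le|\bn a|^2+\frac{|\bn\psi-\bn a|^2}{n-1}-2\langle\bn\psi,\bn f\rangle.$$
Since $\psi=0$ on $\Sigma$, we have $-\int_\Omega\langle\bn\psi,\bn f\rangle dv=\int_\Omega\psi\varphi\,dv$. Using $|\bn d|=1$, $a+\psi=y_Rc_R-\varphi$ and $\nabla z=-\sigma\tau\nabla\xi$, we arrive at
\begin{equation}\label{energy}
\int_\Omega|\bn h|^2dv\le\int_\Omega L\,dv+2y_Rc_RI-2\sigma\tau\int_\Sigma\langle\nabla\xi,\nabla f\rangle d\mu.
\end{equation}

On $\Sigma$ we have $h=x+\bn f$, where $\bn f=z\nu+\nabla f$ is orthogonal to $x$. Let $\bar h$ be the mean of $h$ over $\Sigma$. Discarding the variance of $\bn f$, we get
\begin{align}
\int_\Sigma|h-\bar h|^2d\mu&\ge\int_\Sigma|x-\tau p|^2d\mu+2\int_\Sigma\langle x-\tau p,\bn f\rangle d\mu\notag\\
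&=|\Sigma|(1-\tau^2)+\frac{2\tau IN}{|\Sigma|}+2\sigma\tau^2C-2\tau\int_\Sigma\langle\nabla\xi,\nabla f\rangle d\mu.\label{variance}
\end{align}
By \eqref{rayleigh}, $\sigma\int_\Sigma|h-\bar h|^2d\mu\le\int_\Omega|\bn h|^2dv$. The last terms of \eqref{energy} and \eqref{variance} cancel in this inequality, and we are left with
\begin{equation}\label{cancel}
\sigma|\Sigma|(1-\tau^2)+2\sigma^2\tau^2C\le\int_\Omega L\,dv-2I\Big(\frac{\sigma\tau N}{|\Sigma|}-y_Rc_R\Big).
\end{equation}

By Lemma \ref{lem center} and \eqref{theta}, the last bracket is at most $\Theta-y_Rc_R\le\theta$. As $I\le0$, the right hand side of \eqref{cancel} is at most that of \eqref{key}. By the same lemma, the left hand side of \eqref{cancel} is at least
$$\sigma|\Sigma|s_0^2+\sigma(c_0-\tau)\big((c_0+\tau)|\Sigma|-2\sigma\tau^2s_0S_0\big).$$
The second term is nonnegative, because $2\sigma\tau^2s_0S_0\le2\tau\Theta|\Sigma|\le(c_0+\tau)|\Sigma|$.
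\end{proof}

\subsection{The gain from the isoperimetric deficit}

\begin{proposition}\label{prop gain}
We have
\begin{equation}\label{gain}
\sigma|\Sigma|s_0^2\le\sigma_1(B_R)|\Sigma|s_R^2-\gamma\delta,
\end{equation}
where one may take $\gamma=2.3$ if $n\ge140$, and $\gamma=2+(nc_R^4-1)/c_R^2$ if $nc_R^4>1$.
\end{proposition}

\begin{proof}
The function $F=L-2\theta\varphi$ is increasing, and hence so is $\widehat F$. By \eqref{key}, \eqref{parallel} and \eqref{ballvalues}, it suffices to show that $\int_0^R\widehat Fe'\,du\ge\gamma\delta$.

\textbf{Case 1} - $n\ge140$. Let $q=A_R/A$, which increases from $\varepsilon=A_R/(n+1)$ to $1$ on $[0,R]$. The monotonicity of $eA$ gives $e\le\delta q$. Integrating by parts twice, we obtain
$$\int_0^R\widehat Fe'\,du\ge\delta\,\mathsf E[\widehat F],\qquad\text{where }\ \mathsf E[\Phi]=\varepsilon\Phi(0)+\int_0^R\Phi q'\,du.$$
Note that $\mathsf E[1]=1$. By \eqref{ball1} we have $c\le\varepsilon/q$. Therefore
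\begin{equation}\label{moments}
\mathsf E[q^2]=\frac{1+2\varepsilon^3}3,\quad\mathsf E[q^3]=\frac{1+3\varepsilon^4}4,\quad\mathsf E[c^2]\le2\varepsilon,\quad\mathsf E[c]\le\varepsilon\Big(1+\log\frac1\varepsilon\Big).
\end{equation}
For $n\ge140$, \eqref{ball2} and \eqref{theta} give
\begin{equation}\label{numbers}
y^2A\le0.56\,n^{3/2},\qquad A_R\ge0.79\sqrt n,\qquad1/\varepsilon\le1.3\sqrt n,\qquad\theta\le0.54.
\end{equation}
In particular $y^2=y^2Aq/A_R\le0.71\,nq$ on $[0,R]$.

We now estimate $\widehat L$ and $\widehat\varphi$. We have
$$\widehat L=\frac{A_R^2}n\big(w^2-(n-1)s^2g'^2\big)-\frac{y_R^2}n(1+nc^2).$$
To check this, multiply by $S$ and differentiate, using \eqref{L}, $w'=(n-1)sg'$ and $(sg')'=w-ncg'$. Since $w\ge n/A$, $g'=y/A$ and $y_R^2\le n$, it follows that
$$\widehat L\ge q^2(n-y^2)-1-y_R^2c^2\ge n(q^2-0.71q^3)-1-y_R^2c^2.$$
Next, $\varphi\le y_Rc$ because $A_Rw\ge y_Rc$. Integration by parts gives
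$$\widehat c=c+\frac1S\int_0^usS\,dr\le c+sg\le c+\frac1A.$$
As $A\ge A_R\ge y_R$, we conclude that $\widehat\varphi\le y_Rc+1$.

By \eqref{moments}, $\mathsf E[q^2-0.71q^3]\ge\frac13-\frac{0.71}4\ge0.155$. By \eqref{numbers} and \eqref{ball1}, $2y_R^2\varepsilon\le1.12\sqrt n$ and $y_R\varepsilon\le1$. Altogether,
$$\mathsf E[\widehat F]\ge0.155\,n-1-1.12\sqrt n-1.08\big(2+\log(1.3\sqrt n)\big).$$
The right hand side is increasing for $n\ge140$. At $n=140$ it exceeds $21.7-1-13.26-5.12>2.3$.

\textbf{Case 2} - $nc_R^4>1$. Here $c_R>c_*$, so $\theta=0$. Since $0\le y_R-c_R\le c_R^{-1}-c_R$,
\[\widehat F\ge L(0)=(n+1)c_R^2-(y_R-c_R)^2\ge2+\frac{nc_R^4-1}{c_R^2}.\qedhere\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm sphere}]
Let $\Omega$ be any convex domain. Its inner parallel sets have closure in an open hemisphere, so by central projection $\Omega$ is exhausted by smooth strictly convex domains $\Omega_j$. The radial functions of $\Omega_j$ about a fixed interior point converge uniformly, and by convexity their gradients are bounded and converge almost everywhere. After a radial pull-back to $\Omega$, the two quadratic forms in \eqref{rayleigh} for $\Omega_j$ have coefficients which are uniformly bounded above and below and converge almost everywhere to those for $\Omega$. By compactness of the trace, $\sigma_1(\Omega_j)\to\sigma_1(\Omega)$. The volumes and the boundary areas also converge. Hence \eqref{crude} and \eqref{gain} hold for $\Omega$, with $\gamma>2$.

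Suppose that $\sigma_1(\Omega)\ge\sigma_1(B_R)$, so that $\sigma=\sigma_1(B_R)$. Since $|\Omega|=s_0S_0/A(R_0)$, the inequalities \eqref{crude} and \eqref{ball1} give
$$\frac{\sigma|\Sigma|s_0c_0}{S_0}\le\frac{(n+1)c_0}{A(R_0)}\le1.$$
The function $sc/S$ is decreasing, so \eqref{gain} yields
$$\gamma\delta\le\sigma|\Sigma|(s_R^2-s_0^2)=2\sigma|\Sigma|\int_{R_0}^R\frac{sc}S\,S\,dr\le\frac{2\sigma|\Sigma|s_0c_0}{S_0}\,\delta\le2\delta.$$
Thus $\delta=0$, and $\Omega$ is a geodesic ball by the equality case of the isoperimetric inequality. Every other convex domain therefore satisfies $\sigma_1(\Omega)<\sigma_1(B_R)$.
\end{proof}

\begin{remark}
Part (2) of Theorem \ref{thm sphere} does not use the monotonicity of $eA$. For that part, \eqref{AF} can be replaced by the weaker inequality $\int_{\partial K}H\,d\mu\ge S'(\rho)$ of Makowski and Scheuer \cite{MS}. The number $140$ enters only in Case 1 of Proposition \ref{prop gain}, and we have not tried to optimize it.
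\end{remark}

\end{document}
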